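# Short proofs of two theorems on group-labellable biased graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labelling the oriented edges of a graph by group elements gives a biased graph, whose balanced cycles are those with trivial product. DeVos, Funk and Pivotto characterised topologically the biased graphs that arise in this way. We give a short proof of their characterisation which needs no presentation of a fundamental group.

They also showed that for all $t\ge 3$ and $\ell$ there is a minor-minimal biased graph that is not group labellable, with $t$ vertices and at least $\ell$ edges between any two of them. We prove this with one planar construction and one labelling, where the original proof uses two constructions and three labellings. The same construction supplies the four-vertex case absent from their theorem on multiple cycles.

## 1 Introduction

Graphs are finite unless stated otherwise, and loops and parallel edges are allowed. A *theta* is the union of three internally disjoint paths with the same two distinct ends. A *biased graph* is a pair $(G,\mathcal B)$, where $\mathcal B$ is a set of cycles of the graph $G$ and no theta contains exactly two members of $\mathcal B$. The members of $\mathcal B$ are *balanced* and the other cycles are *unbalanced*. The notion is due to Zaslavsky [7].

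The basic examples come from groups. A *$\Gamma$-labelling* of $G$ is an orientation of $G$ together with a map $\phi$ from $E(G)$ to a group $\Gamma$. For a walk $W$, let $\phi(W)$ be the ordered product of the labels along $W$, where a label is inverted if its edge is traversed backwards. Let $\mathcal B_\phi$ be the set of cycles whose simple closed walks have product $1$. A biased graph $(G,\mathcal B)$ is *$\Gamma$-labellable* if $\mathcal B=\mathcal B_\phi$ for some $\Gamma$-labelling $\phi$. It is *group labellable* if this holds for some $\Gamma$.

DeVos, Funk and Pivotto determined when this happens.

**Theorem 1.1** ([3, Theorem 1.1]). *Let $(G,\mathcal B)$ be a biased graph, and let $K$ be the complex formed by attaching a disc to $G$ along each balanced cycle. Then $(G,\mathcal B)$ is group labellable if and only if no unbalanced cycle is contractible in $K$.*

Every minor of a $\Gamma$-labellable biased graph is $\Gamma$-labellable [7, Corollary 5.7], so one may ask for the excluded minors. Brettell, Campbell, Funk and Mayhew [1] found them for $\mathbb Z_3$, and conjecture that there are finitely many for each finite group. The principal application of Theorem 1.1 shows that infinite groups behave very differently.

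**Theorem 1.2** ([3, Theorem 1.2]). *Given integers $t\ge3$ and $\ell$, there is a biased graph $(G,\mathcal B)$ such that:*

1. *$G$ has $t$ vertices, with at least $\ell$ edges between any two of them;*
2. *$(G,\mathcal B)$ is not group labellable;*
3. *all proper minors of $(G,\mathcal B)$ are labellable over every infinite group.*

We reprove both theorems without using any result of [3]. For Theorem 1.1, the proof in [3] collapses a spanning tree, computes a presentation of $\pi_1(K)$ by van Kampen's theorem, and passes through a condition on rerouting walks. Section 2 replaces these steps with two standard devices, the derived graph of a voltage assignment [4, 5] and the labelling of edges by homotopy classes.

The larger saving is in Theorem 1.2. From [3] we keep the idea of identifying the colour classes of a plane graph, the bipyramid as a starting point, and the use of generic vertex labels and a dual path. We make two changes.

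* We show that unbalancing any one balanced cycle gives a labellable biased graph. This settles all deletions and contractions together, whereas [3] builds and checks one labelling for contraction and two for deletion. Chen and Geelen [2, Lemma 3.1] relax circuit-hyperplanes in the same way for a different family of excluded minors.
* In [3], every cycle of length at most $t$ in the plane graph must bound a face. We require this only of cycles with no repeated colour. A single subdivided bipyramid then works for all $t$. This removes the split by parity, the second family of plane graphs, and the bookkeeping for pairs of colours in [3, Lemma 4.1].

The construction also gives the following, which is [3, Theorem 4.2] when $t\ne4$.

**Corollary 1.3.** *For all $t\ge3$ and $k\ge2$, there is a biased graph with properties 2 and 3 of Theorem 1.2 whose graph is a $t$-cycle with each edge replaced by $2k$ parallel edges.*

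Theorem 1.2 and its corollary are proved in Sections 3 and 4. Section 5 is not needed for any of the results above. It recovers the rerouting condition, so that all four equivalent statements of [3, Theorem 2.1] are covered.

## 2 The Topological Characterisation

We prove Theorem 1.1 in a form that names the group. If $K$ is disconnected, $\pi_1(K)$ means the free product of the fundamental groups of its components. We use one consequence of homotopy lifting [6, Proposition 1.30]: under a covering map, every lift of a contractible closed curve is closed.

**Theorem 2.1.** *For $(G,\mathcal B)$ and $K$ as in Theorem 1.1, these conditions are equivalent.*

1. *$(G,\mathcal B)$ is group labellable.*
2. *$(G,\mathcal B)$ is $\pi_1(K)$-labellable.*
3. *No unbalanced cycle is contractible in $K$.*

*Proof.* Assume (3). Choose a root in each component, and for each vertex $v$ choose a walk $T_v$ from its root to $v$. Orient $G$, and label an edge $e$ from $u$ to $v$ by the homotopy class
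$$\phi(e)=[T_u\,e\,T_v^{-1}].$$
For a closed walk $W$ at $v$, the product telescopes to $\phi(W)=[T_vWT_v^{-1}]$. Thus $\mathcal B_\phi$ is the set of contractible cycles. Balanced cycles bound discs, so this set is $\mathcal B$ by (3). This proves (2), which implies (1).

Now assume that $\mathcal B=\mathcal B_\phi$ for a $\Gamma$-labelling $\phi$. Form the possibly infinite graph on $\Gamma\times V(G)$ which has an edge from $(g,u)$ to $(g\phi(e),v)$ for each $g\in\Gamma$ and each edge $e$ from $u$ to $v$. It covers $G$, and a lift of a closed walk $W$ is closed exactly when $\phi(W)=1$.

The preimage of a balanced cycle $C$ is therefore a disjoint union of copies of $C$. Attach a disc to each copy. Every disc of $K$ now has exactly one copy at each lift of each of its boundary points, so we have a covering space of $K$. A contractible cycle lifts to a closed curve, so it has product $1$ and is balanced. This proves (3). ∎

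## 3 A General Construction

We first recall the minor operations, treating cycles as edge sets. The balanced cycles of $(G,\mathcal B)\setminus e$ are the members of $\mathcal B$ that avoid $e$. For a non-loop $e$, a cycle $C$ of $G/e$ is balanced in $(G,\mathcal B)/e$ when $C$ or $C\cup\{e\}$ belongs to $\mathcal B$. Our examples are loopless and we examine only their single-edge minors, so we do not need the rules for contracting loops.

The next lemma says that, over a large group, vertices can be identified without creating balanced cycles.

**Lemma 3.1.** *Let $G$ be obtained from a graph $H$ by identifying vertices, so that $E(G)=E(H)$. Let $\Gamma$ be a group with more elements than $G$ has cycles. For every $\Gamma$-labelling $\psi$ of $H$, there is a $\Gamma$-labelling $\phi$ of $G$ such that $\mathcal B_\phi$ consists of those members of $\mathcal B_\psi$ that are cycles of $G$.*

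*Proof.* Take a finite set $S\subseteq\Gamma$ with more elements than $G$ has cycles. Choose $g_v\in S$ uniformly and independently for each $v\in V(H)$. For an edge $e$ that runs from $u$ to $v$ in $H$, put
$$\phi(e)=g_u^{-1}\psi(e)g_v .$$
Let $W$ be a simple closed walk around a cycle $C$ of $G$. If $C$ is a cycle of $H$, then $\phi(W)$ is conjugate to $\psi(W)$, so $C\in\mathcal B_\phi$ exactly when $C\in\mathcal B_\psi$.

Otherwise, at some vertex of $C$ the two edge ends of $C$ come from different vertices of $H$. Let $v$ be one of these. Then $g_v$ occurs exactly once in the word $\phi(W)$. Once the other choices are fixed, at most one value of $g_v$ gives $\phi(W)=1$, so this event has probability at most $1/|S|$. By the union bound, some choice makes every such cycle unbalanced. ∎

**Construction.** Let $H$ be a simple 2-connected graph embedded in the sphere with at least four faces. We identify each face with its boundary cycle. Suppose that the vertices of $H$ are coloured so that:

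* (a) each face has exactly one vertex of each colour;
* (b) each cycle with no repeated colour is a face.

Form $G$ by identifying all vertices of the same colour. By (a), $G$ is loopless and the faces are Hamilton cycles of $G$. By (b), the faces are the only cycles common to $G$ and $H$. Fix a face $F_0$, and let $\mathcal B$ be the set of all other faces.

Two Hamilton cycles in one theta differ by exchanging a single edge. Two cycles of the simple graph $H$ cannot differ in this way. Hence no theta of $G$ contains two faces, and any set of faces defines a biased graph on $G$.

**Theorem 3.2.** *The biased graph $(G,\mathcal B)$ is not group labellable. All its proper minors are $\Gamma$-labellable whenever $\Gamma$ has more elements than $G$ has cycles, and in particular whenever $\Gamma$ is infinite.*

*Proof.* Removing the interior of $F_0$ from the sphere leaves a disc bounded by $F_0$. The identification maps this disc into the complex $K$ of $(G,\mathcal B)$. So the unbalanced cycle $F_0$ is contractible in $K$, and Theorem 2.1 gives the first assertion.

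Next we show that $(G,\mathcal B-\{F\})$ is $\Gamma$-labellable for each $F\in\mathcal B$. Take a path from $F_0$ to $F$ in the dual of $H$, and an element $g\ne1$ of $\Gamma$. Orient the edges crossed by the path from its left to its right, and label them $g$. Label all other edges $1$. The faces $F_0$ and $F$ have product $g^{\pm1}$. Every other face has product $1$, because the path either misses it or enters and leaves it once. Lemma 3.1 now gives a labelling of $G$ whose set of balanced cycles is $\mathcal B-\{F\}$.

Finally, let $e$ be an edge. It lies on exactly two of at least four faces, so there are $F,F'\in\mathcal B$ with $e\in F$ and $e\notin F'$. Deleting $e$ destroys the cycle $F$. Contracting $e$ destroys the cycle $F'$, since $e$ is a chord of this Hamilton cycle. Therefore
$$(G,\mathcal B)\setminus e=(G,\mathcal B-\{F\})\setminus e
\qquad\text{and}\qquad
(G,\mathcal B)/e=(G,\mathcal B-\{F'\})/e .$$
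Every proper minor of $(G,\mathcal B)$ is thus a minor of a $\Gamma$-labellable biased graph, and so is $\Gamma$-labellable. ∎

## 4 Excluded Minors

It remains to choose $H$.

**Lemma 4.1.** *Let $t\ge3$ and $k\ge2$. Let $Z_1,\dots,Z_k$ be Hamilton cycles of the complete graph $K_t$, not necessarily distinct, through a common edge $ab$. Then $H$ can be chosen in the construction so that $G$ is the edge-disjoint union, on $V(K_t)$, of two copies of each $Z_i$.*

*Proof.* The colours are the vertices of $K_t$. Let $P_i$ be the path obtained by deleting $b$ from $Z_i$. It starts at $a$ and visits every colour except $b$.

Draw a cycle $b_1c_1b_2c_2\cdots b_kc_k$ on the equator of the sphere, with indices modulo $k$, and give every $b_i$ colour $b$. Place a vertex of colour $a$ at each pole. Along meridians, join each pole to each $b_i$ by an edge, and to each $c_i$ by a copy of $P_i$. Colour the vertices of this copy as in $P_i$, starting with $a$ at the pole.

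The resulting graph $H$ is a subdivided bipyramid, so it is simple and 2-connected, and it has $4k$ faces. Each face consists of a copy of some $P_i$ closed up through one vertex of colour $b$. So (a) holds.

For (b), let $C$ be a cycle with no repeated colour. It misses at least one pole. Deleting that pole and all the $b_i$ leaves a tree $T$, made of $k$ paths from the other pole. Hence $C$ contains some $b_i$, necessarily just one, and $C-b_i$ is the path in $T$ between two neighbours of $b_i$. The available neighbours are $c_{i-1}$, $c_i$ and the remaining pole. The path from $c_{i-1}$ to $c_i$ contains copies of both $P_{i-1}$ and $P_i$, so it repeats a colour. The other two paths give faces.

After the identification, the two copies of $P_i$, the two equatorial edges at $c_i$, and the two edges from the poles to $b_i$ form two copies of $Z_i$. These sets partition the edges. ∎

*Proof of Theorem 1.2.* Every edge of $K_t$ lies on a Hamilton cycle through $ab$. List every Hamilton cycle through $ab$ exactly $\max\{\ell,2\}$ times, and apply Lemma 4.1 and Theorem 3.2. ∎

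*Proof of Corollary 1.3.* Apply the same two results with $Z_1=\dots=Z_k$. ∎

## 5 Balanced Rerouting

Suppose that a walk has a subwalk which is a path of positive length in a balanced cycle. A *balanced rerouting* replaces this subwalk by the other path in the cycle with the same ends. Write $W\sim W'$ if a sequence of balanced reroutings takes $W$ to $W'$. This is an equivalence relation, and it respects concatenation and reversal.

The next statement is the remaining equivalence in [3, Theorem 2.1]. There, the passage from group relations to reroutings is asserted in one sentence. It takes some care, because cancelling $ee^{-1}$ is not a rerouting. We give the details by combining Lemma 3.1 with a variant of the classical edge-path group.

**Theorem 5.1.** *A biased graph $(G,\mathcal B)$ is group labellable if and only if no simple closed walk around an unbalanced cycle is equivalent under $\sim$ to one around a balanced cycle.*

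*Proof.* If $\mathcal B=\mathcal B_\phi$, then rerouting preserves $\phi(W)$, so the condition is necessary.

For sufficiency, we may assume that all balanced cycles have length at least three. Indeed, a balanced loop can be deleted and later labelled $1$. One edge of a balanced 2-cycle can be deleted and later given the orientation and label of the other, which is correct by the theta condition. We may also discard isolated vertices.

Call two edge ends at a vertex *linked* if some balanced cycle uses both. Form $H$ by splitting each vertex into one vertex for each class of the equivalence relation generated by linking. Balanced cycles remain cycles in $H$. An edge in no balanced cycle becomes a component with two vertices, and we label it $1$.

Consider walks of positive length in any other component of $H$. Every edge $e$ leaving a vertex $v$ begins a simple closed walk $ePf^{-1}$ around a balanced cycle, where $f$ also leaves $v$. For every such walk, single reroutings give
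$$ee^{-1}\sim ePf^{-1}\sim ff^{-1},$$
and consequently
$$ee^{-1}e\sim ff^{-1}e\sim fP^{-1}\sim e .$$
By the first line and the definition of $H$, the class $I_v$ of $ee^{-1}$ depends only on $v$. It contains all simple closed walks at $v$ around balanced cycles, and there is at least one such walk. By the second line, the classes $I_v$ are left and right identities for concatenation. Cancelling from the middle then gives $WW^{-1}\in I_v$ for every walk $W$ starting at $v$.

The classes of closed walks at a fixed root therefore form a group. Choose walks $T_v$ of positive length from the root, and put $\psi(e)=[T_ueT_v^{-1}]$ as in Section 2, with brackets now denoting $\sim$-classes. A closed walk $W$ at $v$ has $\psi(W)=1$ exactly when $W\in I_v$. Reroutings in $H$ are also reroutings in $G$. So, by hypothesis, a cycle common to $G$ and this component has product $1$ exactly when it lies in $\mathcal B$.

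Let $\Gamma$ be the direct product of $\mathbb Z$ and the groups of these components. It is infinite, so Lemma 3.1 turns $\psi$ into a $\Gamma$-labelling $\phi$ of $G$ with $\mathcal B_\phi=\mathcal B$. ∎
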